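\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ul}{\underline}

\title[Satellites of surfaces]{Satellites of surfaces:
an exterior formula in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth and Kang proved that the knot Floer map of a concordance, taken modulo $UV$,
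determines the bordered Floer map of its exterior and the maps of its satellites.
We treat connected surfaces of every genus, over the full ring $\F_2[U,V]$.
We show that $4^g$ decorated knot Floer maps of a genus $g$ surface, together with
its Rokhlin quadratic form, determine the Heegaard Floer invariant of its exterior
and the link Floer maps of all its satellites. The quadratic form is not needed in
genus at most one. In each higher genus the invariant of the exterior can depend on
it, and we describe this dependence exactly in terms of the invariants $V_s$ of the
boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A surface in $S^3\times I$ can be studied through its knot Floer cobordism maps, or
through the Floer invariant of its exterior. The second is what one needs in order
to cut and paste, for instance to form satellites. For concordances, Guth and Kang
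\cite[Theorems 1 and 2]{GK26} related the two by extending the
Lipshitz--Ozsv\'ath--Thurston correspondence \cite{LOT18} to morphisms. They showed
that the map of a concordance on knot Floer complexes modulo $UV$ combinatorially
determines the bordered map of its exterior. Hence it determines the maps of the
satellite concordances, modulo $UV$ and up to conjugation.

One would like to know whether the knot Floer maps of \emph{any} connected surface
determine the invariant of its exterior. We show that this is true in genus at most
one, that it is false in every higher genus, and that one classical invariant
repairs it.

Write $\F=\F_2$ and $\cS=\F[U,V]$, and let $\CFK$ and $\CFL$ denote knot and link
Floer complexes over $\cS$. Fix knots $K_0,K_1\subset S^3$ with $0$-framed tubular
neighborhoods and exteriors $X_0,X_1$, and put $K=-K_0\#K_1$. Fix a connected
oriented surface $\Sigma$ of genus $g$ with two boundary circles, and let
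$\overline\Sigma$ be the closed surface obtained by capping them. A \emph{framed
cobordism} is a smooth embedding
\[
f:\Sigma\times D^2\to W
\]
with the following properties. The target $W$ is an integer homology cobordism from
$S^3$ to $S^3$, such as $S^3\times I$. Over $\partial\Sigma$, the map $f$ is the
given pair of tubular neighborhoods. Finally, curves on $f(\Sigma\times\{1\})$ are
null-homologous in the exterior $E_f$. Every connected oriented cobordism of genus
$g$ from $K_0$ to $K_1$ can be framed in this way. We attach three invariants to $f$.
\begin{itemize}
\item For each decoration $\cA$ of $\Sigma$ there is Zemke's map
$F_{f,\cA}:\CFK(K_0)\to\CFK(K_1)$. We say that $f$ and $f'$ \emph{have the same
knot Floer maps} if $F_{f,\cA}\simeq F_{f',\cA}$ for all $\cA$. It suffices to check
this for $4^g$ explicit decorations (Proposition~\ref{prop:t}).
\item The boundary of $E_f$ is identified with
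\[
Y=-X_0\cup(\Sigma\times S^1)\cup X_1,
\]
which does not depend on $f$. The exterior has relative invariants
$c(f)\in\HF^-(Y)$ and $\hat c(f)\in\widehat{\HF}(Y)$ in its torsion $\Spinc$
structure. By \cite{LOT11}, $\hat c(f)$ is a homotopy class of type D morphisms
between the bordered invariants of $X_0\cup(\Sigma\times S^1)$ and $X_1$. For $g=0$
this is the morphism space studied in \cite{GK26}.
\item The spin structure of $W$ and the framing induce a spin structure on $\Sigma$.
Its quadratic form $q_f$ is the \emph{Rokhlin form}. The sum $q_f+q_{f'}$ of two
such forms is an element of $H^1(\overline\Sigma;\F)$.
\end{itemize}

Let $V_s(K)$ and $\nu(K)$ be the usual concordance invariants \cite{NW15,OS11}.
Call $K$ \emph{$g$-extremal} if
\[
V_s(K)\ge \tfrac12(g-s+1)\qquad
\text{for some $s$ with $0\le s<g$ and $g-s$ odd.}
\]
This holds, for example, if $\tau(K)=g>0$. By Rasmussen's inequality
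$V_s(K)\le\lceil (g_4(K)-s)/2\rceil$ for $0\le s\le g_4(K)$ \cite{Ras04}, it fails
whenever $g>g_4(K)$. In particular it fails when $K_0=K_1$.

\begin{introthm}\label{thm:main}
There is a linear map $\Theta:H^1(\overline\Sigma;\F)\to\HF^-(Y)$, depending only on
$K_0$, $K_1$ and $g$, such that any framed cobordisms $f,f'$ with the same knot
Floer maps satisfy
\[
c(f)+c(f')=\Theta(q_f+q_{f'}).
\]
The map $\Theta$ is injective if $K$ is $g$-extremal, and zero otherwise. If
$g\le1$, the knot Floer maps alone determine $c(f)$.

For $g\ne1$ there is also a linear map $\widehat\Theta$ such that
$\hat c(f)+\hat c(f')=\widehat\Theta(q_f+q_{f'})$ whenever the knot Floer maps agree
modulo $UV$. It is injective if $\nu(K)\ge g$, and zero otherwise.
\end{introthm}

Corollary~\ref{cor:formula} gives a formula for $c(f)$ itself in a mapping cone
model of $\HF^-(Y)$.

A \emph{pattern surface} is a decorated, properly embedded, oriented surface
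$\Pi\subset\Sigma\times\operatorname{int}D^2$ which meets the two ends in nonempty
links $P_0$ and $P_1$. The satellite $f(\Pi)$ is a cobordism from $P_0(K_0)$ to
$P_1(K_1)$. Satellite concordances, parallel copies and embedded covers of a surface
are all of this form.

\begin{introthm}\label{thm:sat}
Let $f$ and $f'$ have the same knot Floer maps. Suppose that $q_f=q_{f'}$, or that
$g\le1$, or that $K$ is not $g$-extremal. Then for every pattern surface $\Pi$,
\[
F_{f(\Pi)}\simeq F_{f'(\Pi)}:\CFL(P_0(K_0))\to\CFL(P_1(K_1)).
\]
\end{introthm}

This is an equality of homotopy classes over $\F[U,V]$, with no conjugation. The
correction term in Theorem~\ref{thm:main} does occur.

\begin{introthm}\label{thm:sharp}
Let $K_0$ be the unknot and let $K_1$ be a positive L-space knot of genus $g\ge2$.
Then all framed cobordisms of genus $g$ have the same knot Floer maps, while
\[
c(f)=c(f')\iff\hat c(f)=\hat c(f')\iff q_f=q_{f'}.
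\]
There are two parametrizations of the pushed-in fiber surface with $q_f\ne q_{f'}$.
\end{introthm}

The proof starts from a $2$-handle map out of $\HF^-(Y)$. In genus zero this is the
construction behind the map $\Lambda$ of \cite{GK24,GK26}, and the image of $c(f)$
is the disk invariant of \cite{JZ20}. Its kernel can then be ignored for degree
reasons, as the class $\theta^-$ is in \cite{GK26}. In positive genus the kernel is
large in the relevant degree. We control it with coefficients twisted by rim tori,
which were used for other purposes in \cite{JM08,JMZ21}, and with the conjugation
symmetry of \cite{HM17,Zem19c}. Conjugation of a twisted invariant is normally
defined only up to a monomial. We identify this monomial, and that is where the
Rokhlin form enters. Our use of $4^g$ decorations parallels the surface TQFT of
Honda, Kazez and Mati\'c \cite{HKM08}.

\begin{rem}
Three points are left open. First, Theorem~\ref{thm:sat} is proved with a linear map
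that does not depend on $f$, but we give no algorithm for this map, whereas
\cite{GK26} gives one for concordances modulo $UV$. Second, we do not know whether
some satellite detects $\Theta$. Third, the statement modulo $UV$ in
Theorem~\ref{thm:main} does not cover $g=1$.
\end{rem}

\subsection*{Organization}
Section~\ref{sec:tqft} factors satellite maps through $c(f)$ and collects the knot
Floer maps into one class $t(f)$. Section~\ref{sec:twist} lifts these classes to
twisted coefficients and computes their behavior under conjugation.
Section~\ref{sec:cone} locates $c(f)$ in a mapping cone, and
Section~\ref{sec:theta} studies the remaining ambiguity. The theorems are proved in
Section~\ref{sec:proofs}.

\section{Decorations and the Borromean knot}\label{sec:tqft}

\subsection{The link Floer TQFT}

Put $u=UV$. The variables $U$ and $V$ have bidegrees $(-2,0)$ and $(0,-2)$ with
respect to $(\gr_w,\gr_z)$, and the Alexander grading is $\frac12(\gr_w-\gr_z)$. The
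top degree of $\HF^-(S^3)$ is $0$. The manifolds whose invariants we use are spin
and have torsion-free $H_1$. We always take the unique $\Spinc$ structure with
$c_1=0$.

A decoration divides a surface into regions $\Sigma_w$ and $\Sigma_z$. We need four
facts about the maps of decorated cobordisms.
\begin{enumerate}
\item[(Z1)] They are diffeomorphism invariants and satisfy the composition law
\cite[Theorems A and B]{Zem19a}. In each gluing below, the $\Spinc$ structures on
the pieces have a unique common extension.
\item[(Z2)] For a null-homologous cobordism between doubly pointed knots, in a
manifold $X$ of signature zero, the map shifts $\gr_w$ by
$-\frac12\chi(X)+\chi(\Sigma_w)-1$. The same holds for $z$
\cite[Theorem 1.4]{Zem19b}.
\item[(Z3)] Setting $V=1$ gives the graph cobordism map of a core of $\Sigma_w$
\cite[Theorem C]{Zem19a}. If $\Sigma_w$ is a strip, this is the Ozsv\'ath--Szab\'o
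map $F_X$. If $\Sigma_w$ is a strip with one band, closing up to a loop $\ell$, it
is $F_X$ composed with the action of $[\ell]$ \cite{Zem21}. The same holds for
$U=1$ and $\Sigma_z$.
\item[(Z4)] The $3$-handle cobordism that splits a connected sum of knots induces a
homotopy equivalence $\CFK(J_1\#J_2)\to\CFK(J_1)\otimes_\cS\CFK(J_2)$
\cite[Proposition 5.1]{Zem19c}.
\end{enumerate}

For a doubly pointed unknot $\mathbb U\subset Y$ we have
$\CFK(Y,\mathbb U)=\CF^-(Y)\otimes_{\F[u]}\cS$, and $\CF^-(Y)$ is the part in
Alexander grading zero. By (Z2) and (Z3), a boundary-parallel disk in $E_f$ with one
dividing arc induces the class $c(f)\otimes1$. Since $\chi(E_f)=2g$, the degree of
$c(f)$ is $\frac12-g$.

\begin{lem}\label{lem:factor}
For each pattern surface $\Pi$, the homotopy class of $F_{f(\Pi)}$ is a linear
function of $c(f)$. This function does not depend on $f$.
\end{lem}

\begin{proof}
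Shrink $E_f$ by removing a collar, and let $Q$ be the rest of $W$. Then
\[
Q\cong (Y\times I)\cup(\Sigma\times D^2),
\]
and the pair $(Q,f(\Pi))$ does not depend on $f$. Push a finger from a point of the
dividing set of $\Pi$, along a fixed arc in $Q$, into the shrunken exterior. The
surface now meets that exterior in a boundary-parallel disk with one dividing arc.
Regard $Q$ as a cobordism from $(S^3,P_0(K_0))\sqcup(Y,\mathbb U)$ to
$(S^3,P_1(K_1))$. By (Z1), $F_{f(\Pi)}\simeq F_Q(-\otimes c(f))$.
\end{proof}

\subsection{The class $t(f)$}

Fix an arc $\delta\subset\Sigma$ joining the two boundary circles. Let
$\Sigma^\circ=\Sigma\smallsetminus\nu(\delta)$, and fix a disk $D$ in its interior.
Removing $f(\nu(\delta)\times D^2)$ from $W$ leaves a homology ball $W^\circ$ with
boundary $S^3$. In it, $f(\Sigma^\circ\times0)$ bounds $K$ and has exterior $E_f$.

Let $\cB_g\subset\#^{2g}S^1\times S^2$ be the Borromean knot, the connected sum of
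$g$ copies of $\cB_1$. Its exterior is the product of a meridian with a
once-punctured surface of genus $g$. By \cite[Section 9]{OS04b},
$\CFK(\cB_1)\simeq\cS\otimes L_1$ with zero differential, where $L_1$ has a basis
\[
x_-,\ x_1,\ x_2,\ x_+\qquad\text{of bidegrees}\qquad(-1,1),\ (0,0),\ (0,0),\ (1,-1).
\]

Attaching the $2$-handle $D\times D^2$ to $Y$ produces
$Y_\infty=\#^{2g}S^1\times S^2$, with belt circle $J=K\#\cB_g$. Conversely, $Y$ is
zero surgery on $J$. Let $C=\CFK(Y_\infty,J)$, and let $A\subset C$ be the part in
Alexander grading zero. The punctured cocore of the handle, decorated by two arcs,
is a cobordism from $(Y,\mathbb U)$ to $(Y_\infty,J)$. It induces a map
$G:\CF^-(Y)\to A$ of degree $-\frac12$. Define
\[
t(f)=G(c(f))\in H_{-g}(A).
\]

To recover $W^\circ$ from $E_f\cup f(D\times D^2)$, cut
$\Sigma^\circ\smallsetminus D$ into $g$ copies of the twice-punctured torus
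$\Sigma_{1,2}$, and attach the pieces $\Sigma_{1,2}\times D^2$ one at a time. Each
step is a cobordism
\[
Z(J'):\ (Y'\#^2S^1\times S^2,\ J'\#\cB_1)\longrightarrow(Y',J')
\]
made of two $3$-handles and containing $\Sigma_{1,2}\times0$.

Fix an arc joining the boundary circles of $\Sigma_{1,2}$, and curves
$\ell_1,\ell_2$ disjoint from it that meet once. We use four decorations, each of
which has this arc in its dividing set. In the first, $\Sigma_w$ is a strip. In the
second and third, $\Sigma_w$ is a strip with one band, along $\ell_1$ and $\ell_2$
respectively. In the fourth, $\Sigma_z$ is a strip.

\begin{lem}\label{lem:four}
The maps of these four decorations are the components of a homotopy equivalence
$\CFK(J'\#\cB_1)\to\CFK(J')^{\oplus4}$.
\end{lem}

\begin{proof}
First let $J'$ be the unknot in $S^3$. By (Z2), the four maps
$\cS\otimes L_1\to\cS$ have bidegrees $(1,-1)$, $(0,0)$, $(0,0)$ and $(-1,1)$. So
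they are $\F$-valued functionals on $L_1$. The first is supported on $x_-$, the
middle two on $\langle x_1,x_2\rangle$, and the last on $x_+$.

The Ozsv\'ath--Szab\'o map of the two $3$-handles is nonzero. Its compositions with
the actions of $[\ell_1]$ and $[\ell_2]$ are linearly independent. By (Z3), the first
and last functionals are therefore nonzero, and the middle two are independent.
Hence the four form a basis of the dual of $L_1$.

In general, $Z(J')$ is the sum of this cobordism and the product cobordism of $J'$,
taken along the fixed dividing arc. Attaching the splitting $3$-handle after this sum
gives the same decorated cobordism as attaching it first and then taking the disjoint
union. By (Z1) and (Z4), the four maps for $Z(J')$ are thus identified with the
identity of $\CFK(J')$ tensored with the four functionals.
\end{proof}

Stacking these decorations, and using one dividing arc on $D$, gives $4^g$
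decorations of $\Sigma^\circ$. We extend them to $\Sigma$ by making $\delta$ a
dividing arc.

\begin{prop}\label{prop:t}
The following are equivalent:
\begin{enumerate}
\item $f$ and $f'$ have the same knot Floer maps;
\item their maps agree for the $4^g$ decorations above;
\item $t(f)=t(f')$.
\end{enumerate}
The same holds modulo $u$. Moreover, the image of $t(f)$ in the homology of
$C/(V-1)$ is nonzero.
\end{prop}

\begin{proof}
Any decoration can be isotoped to meet $D$ in one arc. The argument of
Lemma~\ref{lem:factor}, applied to $E_f\cup f(D\times D^2)$, then writes $F_{f,\cA}$
as a linear function of $t(f)$. So (3) implies (1), and (1) implies (2).

Assume (2), and let $\cA$ be one of the $4^g$ decorations. Regard $W$ as a cobordism
from the empty set to two copies of $S^3$. By (Z1), the resulting class in the
homology of $\CFK(-K_0)\otimes\CFK(K_1)$ is determined by $F_{f,\cA}$. This
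cobordism is $W^\circ$ followed by a splitting $3$-handle. By (Z4), $F_{f,\cA}$
therefore determines the class of the decorated surface $f(\Sigma^\circ\times0)$ in
$H_*(\CFK(K))$. By Lemma~\ref{lem:four}, applied $g$ times, these $4^g$ classes are
the components of the image of $t(f)$ under a homotopy equivalence
$C\to\CFK(K)^{\oplus4^g}$. This proves (3). Every step survives reduction modulo $u$.

Finally, take the decoration of $\Sigma^\circ$ whose $w$-region is a disk, and set
$V=1$. By (Z3) its class becomes the invariant of the homology ball $W^\circ$, which
is nonzero. This class is an image of the reduction of $t(f)$.
\end{proof}

\section{Conjugation with twisted coefficients}\label{sec:twist}

Let $\gamma_1,\dots,\gamma_{2g}$ be the curves $\ell_1,\ell_2$ in the $g$ pieces of
$\Sigma^\circ\smallsetminus D$. Place them at different levels of
$\Sigma\times S^1$. They then form a link $\gamma$ that lies both in $Y$ and in
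$Y_\infty\smallsetminus J$, and they give a basis of $H_1(Y_\infty)$. Put
\[
R=\F[T_1^{\pm1},\dots,T_{2g}^{\pm1}],\qquad I=(T_1-1,\dots,T_{2g}-1).
\]
An underline denotes coefficients in $R$, twisted by intersection with $\gamma$.
Reduction modulo $I$ removes the underline. \emph{Antilinear} refers to
$T_i\mapsto T_i^{-1}$.

Fix a trivialization $\mathfrak b$ of the tangent bundle of $\Sigma\times S^1$ along
$\gamma$. Set $\kappa_i(f)=0$ if $\mathfrak b|_{\gamma_i}$ lifts to the spin structure
of $W$, and $\kappa_i(f)=1$ otherwise. By the definition of the Rokhlin form,
\begin{equation}\label{eq:kappa}
\kappa_i(f)+\kappa_i(f')\equiv(q_f+q_{f'})(\gamma_i)\pmod2.
\end{equation}
The goal of this section is the following.

\begin{prop}\label{prop:conj}
There is an antilinear homotopy equivalence $\iota$ of $\ul C$, independent of $f$,
which exchanges $U$ with $V$ and $\gr_w$ with $\gr_z$, and has the following
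property. Each $c(f)$ lifts to a homogeneous class $\ul c(f)\in\ul{\HF}^-(Y)$ such
that $\ul t(f)=\ul G(\ul c(f))$ satisfies
\[
\iota\,\ul t(f)=T^{\kappa(f)}\,\ul t(f).
\]
\end{prop}

Twisted cobordism maps, their conjugation invariance and their naturality are known
up to multiplication by monomials \cite{OS06,JM08,JZ23}. To fix the monomials, we
weight each polygon by half of a relative Chern number.

\subsection{Weights}

Consider a doubly pointed Heegaard multi-diagram, with surface $\mathsf H$ and
handlebodies $\mathsf U_1,\dots,\mathsf U_n$. Its $4$-manifold is
\[
X=(\mathsf H\times\Delta)\cup\bigcup_j(\mathsf U_j\times\partial_j\Delta),
\]
where $\Delta$ is an $n$-gon. On each $\mathsf U_j$ choose a compatible Morse
function with one minimum, and a gradient. Let $\xi$ be the oriented plane field
tangent to $\mathsf H$ on $\mathsf H\times\Delta$, and tangent to the level sets on
the other pieces. It is defined away from the arcs of critical points.

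A class $\psi$ of polygons gives a $2$-chain in $\mathsf H\times\Delta$. Extend it
along the gradient to the critical points of index one, and call the result
$Z_\psi$. In the same way $w\times\Delta$ and $z\times\Delta$ extend to the minima,
giving $Z_w$ and $Z_z$. The structure $\mathfrak s_w(\psi)$ is defined by modifying
$\xi$ near $Z_\psi\cup Z_w$ \cite[Section 8]{OS04a}.

Let $S$ be an oriented surface mapped generically to $X$, with $\partial S$ in
$\partial X$. Let $\tau$ be a trivialization of $\xi$ along $\partial S$. Define
\[
\wt_S(\psi)=\tfrac12\,e(\xi|_S,\tau)+S\cdot(Z_\psi-Z_w)\in\tfrac12\Z,
\]
where $e$ is the relative Euler number.

\begin{lem}\label{lem:wt}
The weight has the following properties.
\begin{enumerate}
\item[(a)] It is additive under juxtaposition of polygons, when $S$ is cut
accordingly.
\item[(b)] If $\mathfrak s_w(\psi)$ is torsion, the weight depends on $S$ only
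through $(\partial S,\tau)$. It is zero when $S$ is closed.
\item[(c)] Modulo $2$, the integer $2\wt_S(\psi)$ is the relative class $w_2(X)$
evaluated on $S$. Here $TX|_{\partial S}$ is trivialized by $\tau$, the gradient and
the normal to $\partial X$.
\item[(d)] Let $\bar\psi$ be the corresponding class in the conjugate diagram, and
reverse the second vector of $\tau$. If $S$ misses the trace $Z_z-Z_w$ of the knot,
then $\wt_S(\bar\psi)=-\wt_S(\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), choose any trivialization of $\xi$ along the cut. Both terms then add.

For (b), suppose that $S$ is closed. A small sphere linking an arc of minima has
$e=2$ and meets $Z_w$ once. A small sphere linking an arc of index one points has
$e=-2$ and meets $Z_\psi$ once. Both have weight zero, so the weight depends only on
$[S]\in H_2(X)$. On the surface of a periodic domain, $2\wt_S(\psi)$ is the
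expression for $\langle c_1(\mathfrak s_w(\psi)),[S]\rangle$ computed in the proof
of \cite[Proposition 6.3]{OS06}. That computation does not depend on the number of
sides. So closed surfaces have weight zero when $c_1$ is torsion. Two surfaces with
the same boundary data differ by a closed one, which proves (b).

For (c), the normal plane field to $\xi$ is pulled back from $T\Delta$. Its boundary
trivializations are pulled back from arcs in $\partial\Delta$, so its relative Euler
number on $S$ is zero. Hence the relative $w_2$ is $e(\xi|_S,\tau)$ modulo $2$.

For (d), conjugation reverses both $\mathsf H$ and $\Delta$, and so preserves the
orientation of $X$. It reverses $\xi$ and $Z_\psi$, and it replaces $Z_w$ by $-Z_z$.
By assumption $S\cdot Z_z=S\cdot Z_w$.
\end{proof}

\subsection{Twisted maps}

Consider a null-homologous knot in a $3$-manifold $Y'$, a link $\gamma$ in its
complement, and a trivialization $\mathfrak b$ of $TY'|_\gamma$. A \emph{marking} of a
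Heegaard diagram consists of a compatible gradient, generic with respect to
$\gamma$, and a trivialization $\tau$ of $\xi|_\gamma$. We require that $\tau$ and the
gradient give $\mathfrak b$ up to homotopy. We also allow $\gamma$ to be empty.

We count a polygon $\psi$ with the coefficient
\[
\prod_iT_i^{\wt_{S_i}(\psi)}\in R^{1/2}:=\F[T_1^{\pm1/2},\dots,T_{2g}^{\pm1/2}].
\]
Here $S_i$ runs from $\gamma_i$ in the incoming end to $\gamma_i$ in the outgoing
end, and it misses the trace of the knot. Ends that carry a top-degree generator are
unmarked. By Lemma~\ref{lem:wt}(b), the choice of $S_i$ is irrelevant.

For bigons we may take $S_i=\gamma_i\times[0,1]$, and we get the usual twisted
differential. A change of marking, or an isotopy of $\gamma$, rescales each generator
by the coefficient of its constant bigon. Stabilizations, $1$-handles and
$3$-handles are given by their usual formulas, with the marking unchanged outside
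the balls where they take place. By Lemma~\ref{lem:wt}(c), the differential and the
transition maps are defined over $R$.

\begin{lem}\label{lem:natural}
In torsion $\Spinc$ structures, the weighted transition maps are well defined up to
homotopy. The weighted maps of $1$-, $2$- and $3$-handles attached away from the knot
commute with them up to homotopy. The $2$-handle map depends neither on the
subordinate triple nor on whether the attaching link lies in the alpha or the beta
handlebody.
\end{lem}

\begin{proof}
Without weights, these are the naturality theorem of \cite{JTZ21} and the results of
\cite[Sections 4 and 5]{OS06}, in the form for knots given in \cite{Zem19a} and
\cite[Section 4]{Zem19c}. Their proofs are assembled from identities of three kinds.
We check that each holds with weights, with no extra monomial.

The first kind counts the ends of a one-dimensional moduli space in a fixed homotopy
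class. This covers the chain map relations, associativity, changes of almost complex
structure, and continuation maps for isotopies. By Lemma~\ref{lem:wt}(a) and (b), the
coefficient of every end is the coefficient of the whole class. A polygon all of
whose ends are unmarked has weight zero by Lemma~\ref{lem:wt}(b). So the model
computations among top-degree generators are unchanged.

The second kind identifies the curves in two diagrams that agree outside one or two
balls, after a neck is stretched. This covers stabilizations, simple handleswaps,
$1$-handles and $3$-handles. Corresponding curves have the same domain outside the
balls. Take the markings to agree outside the balls, and take the $S_i$ to avoid
them. Corresponding curves then have equal weights.

The third kind identifies curves by a diffeomorphism. This covers the diffeomorphism
and continuity axioms of \cite{JTZ21}. The weight is natural under diffeomorphisms,
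but a diffeomorphism moves the marking, which must then be moved back. By
Lemma~\ref{lem:wt}(b), the resulting rescaling does not depend on how this is done.
By Lemma~\ref{lem:wt}(a), these rescalings compose, and they intertwine all weighted
counts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
Let $\eta$ be the tautological map to the conjugate diagram, extended antilinearly.
It is a chain map by Lemma~\ref{lem:wt}(d). Conjugation reverses the gradient and the
second vector of $\tau$, which is a rotation of the frame. So it preserves
$\mathfrak b$ up to homotopy. As in \cite{HM17}, let $\iota$ be the composite of
$\eta$, the half twist along the knot, and a transition map. It is defined over $R$.

The map $\eta$ commutes with the $1$- and $3$-handle maps. By Lemma~\ref{lem:wt}(d),
it carries the weighted count in a beta-subordinate triple to the weighted count in
an alpha-subordinate triple. The half twist is supported away from the handles and
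from $\gamma$. By Lemma~\ref{lem:natural}, $\iota$ therefore commutes up to homotopy
with the weighted maps of handles attached away from the knot.

Build $E_f$ from a ball, with an unknot in its boundary, by attaching $1$-, $2$- and
$3$-handles away from the unknot. Use the empty marking before the $2$-handles, and
use $\gamma$ after them. The $2$-handle cobordism has the same first homology as
$E_f$. Hence $\gamma_i$ bounds a surface $S_i$ in it, which we may take to miss the
trace of the unknot.

The weighted handle maps send the generator for $S^3$ to a class
$x\in\ul{\HF}^-(Y)\otimes_RR^{1/2}$. This class reduces to $c(f)$ and is fixed by
$\iota$. By Lemma~\ref{lem:wt}(c), the exponents of $T_i$ in $x$ lie in
$\frac12\kappa_i(f)+\Z$. So
\[
\ul c(f)=T^{-\kappa(f)/2}\,x
\]
is defined over $R$.

The map $\ul G$ is also that of a $2$-handle attached away from the unknot. For it we
take $S_i=\gamma_i\times[0,1]$, so it is defined over $R$. Thus $\iota$ fixes
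$\ul G(x)$, and
\[
\iota\,\ul t(f)=T^{\kappa(f)/2}\,\ul G(x)=T^{\kappa(f)}\,\ul t(f).
\]
Since $R^{1/2}$ is free over $R$, this identity holds over $R$.
\end{proof}

\section{The exterior class in the mapping cone}\label{sec:cone}

\subsection{The twisted surgery formula}

Let $\ul B$ be the Koszul complex
\[
\ul B=\Lambda^*\langle\theta_1,\dots,\theta_{2g}\rangle\otimes R[u],
\qquad\partial\theta_i=(T_i+1)\theta_\emptyset.
\]
Here $\theta_\emptyset$ generates $\Lambda^0$, and $\Lambda^k$ lies in degree $k-g$.
For $y\in\Z^{2g}$ or $y\in\F^{2g}$, put $\theta_y=\sum y_i\theta_i$. This complex is
the standard model of $\ul{\CF}^-(Y_\infty)$. So it is homotopy equivalent to
$\ul C/(V-1)$, graded by $\gr_w$, and to $\ul C/(U-1)$, graded by $\gr_z$. Its
reduction $B$ has zero differential.

\begin{lem}\label{lem:koszul}
We have $H_*(\ul B)=\F[u]\theta_\emptyset$. Every degree-preserving $R[u]$-linear
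homotopy equivalence of $\ul B$ is homotopic to the identity. There is an antilinear
automorphism $\jmath$ of $\ul B$ which fixes $\theta_\emptyset$ and reduces to the
identity modulo $I$.
\end{lem}

\begin{proof}
The complex is a free resolution of $\F[u]$. Its endomorphisms up to homotopy form
$\operatorname{Ext}_R^*(\F,\F)[u]$, where $\operatorname{Ext}^k$ has degree $-k$ and
$u$ has degree $-2$. The part of degree zero is $\F$. Define $\jmath$
multiplicatively by $\jmath(\theta_i)=T_i^{-1}\theta_i$.
\end{proof}

Let $v,h:\ul A\to\ul B$ be the natural maps to $\ul C/(V-1)$ and $\ul C/(U-1)$,
followed by equivalences with $\ul B$. Both become equivalences when $u$ is inverted.
The map $\jmath v\iota$ is $R[u]$-linear and has the same form as $h$. By
Lemma~\ref{lem:koszul} the two are homotopic, and we take
\begin{equation}\label{eq:h}
h=\jmath\,v\,\iota.
\end{equation}

\begin{prop}\label{prop:cone}
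There is a relatively graded homotopy equivalence of $R[u]$-complexes
\[
\ul{\CF}^-(Y)\longrightarrow\operatorname{Cone}(v+h:\ul A\to\ul B)
\]
whose component in $\ul A$ is $\ul G$.
\end{prop}

\begin{proof}
This is the torsion summand of the zero surgery formula of Ozsv\'ath and Szab\'o
\cite{OS08}. We use the version of Zemke \cite[Theorem 1.1 and Section 1.2]{Zem23}.
It is an equivalence of twisted complexes of beta curves
\[
\boldsymbol\beta_\lambda\longrightarrow
\operatorname{Cone}(\boldsymbol\beta_0^{E_0}\to\boldsymbol\beta_1^{E_1}),
\]
whose first component is the top-degree intersection point of
$\boldsymbol\beta_\lambda$ and $\boldsymbol\beta_0$. Pairing with the alpha curves
gives the surgery formula. Its first component counts triangles in
$(\boldsymbol\alpha,\boldsymbol\beta_\lambda,\boldsymbol\beta_0,w,z)$. This triple is
subordinate to the $2$-handle $D\times D^2$, so the count is $G$.

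Isotope $\gamma$ into the alpha handlebody. Our weights then become a rank one local
system on the alpha torus. The equivalence involves only beta curves, so pairing
with this local system gives the twisted formula. It is initially defined over power
series in $u$. Since the torsion summand is graded, we may restrict to polynomials.
Finally, by Lemma~\ref{lem:koszul}, the two edge maps are homotopic to our $v$ and
$h$. Changing the edge maps by homotopies does not change the component in $\ul A$.
\end{proof}

We identify $\HF^-(Y)$ with the homology of the reduced cone. There is then an exact
sequence
\begin{equation}\label{eq:les}
\cdots\to H_*(A)\xrightarrow{\ v+h\ }B\xrightarrow{\ i\ }\HF^-(Y)
\xrightarrow{\ G\ }H_*(A)\to\cdots.
\end{equation}

\subsection{Two constraints on $c(f)$}

By the last assertion of Proposition~\ref{prop:t}, the class $v(\ul t(f))$ has
nonzero reduction. Since $H_{-g}(\ul B)=\F$, it follows that
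\begin{equation}\label{eq:vt}
v(\ul t(f))=[\theta_\emptyset].
\end{equation}

\begin{lem}\label{lem:infty}
The image $c^\infty$ of $c(f)$ in $u^{-1}\HF^-(Y)$ does not depend on $f$.
\end{lem}

\begin{proof}
We have $H_{1-g}(u^{-1}\ul B)=0$ and $H_{-g}(u^{-1}\ul A)=\F$. So in the degree of
$\ul c(f)$, the group $u^{-1}\ul{\HF}^-(Y)$ injects into $\F$. By \eqref{eq:vt},
$\ul c(f)$ maps to its unique nonzero element. Now reduce modulo $I$.
\end{proof}

\begin{prop}\label{prop:rep}
Let $a\in A$ be any cycle representing $t(f)$. Then there is a chain $n\in A$ of
degree $1-g$ with $\partial n=a+\iota a$ such that $c(f)$ is represented by
\[
\bigl(a,\ v(n)+\theta_{\kappa(f)}\bigr).
\]
\end{prop}

\begin{proof}
Write $\kappa=\kappa(f)$. Represent $\ul c(f)$ by a cycle $(\ul a,\ul b)$ of the
twisted cone, so that $\partial\ul b=(v+h)\ul a$. After adding a boundary, we may
assume that $\ul a$ reduces to $a$. By \eqref{eq:vt} and
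Proposition~\ref{prop:conj}, there are chains $p$ and $\ul n$ with
\[
v\ul a=\theta_\emptyset+\partial p,\qquad
\iota\ul a=T^\kappa\ul a+\partial\ul n.
\]
Then \eqref{eq:h} gives
\[
h\ul a=T^{-\kappa}\theta_\emptyset
+\partial\bigl(T^{-\kappa}\jmath p+\jmath v\ul n\bigr).
\]
Since $1+T^{-\kappa}\equiv\sum\kappa_i(T_i+1)$ modulo $I^2$, we can write
$(1+T^{-\kappa})\theta_\emptyset=\partial r$ with $r\equiv\theta_\kappa$ modulo $I$.
It follows that
\[
\ul b+p+T^{-\kappa}\jmath p+\jmath v\ul n+r
\]
is a cycle of degree $1-g$ in $\ul B$. By Lemma~\ref{lem:koszul} it is a boundary, so
it vanishes modulo $I$. The two terms involving $p$ cancel modulo $I$. Hence $\ul b$
reduces to $v(n)+\theta_\kappa$, where $n$ is the reduction of $\ul n$.
\end{proof}

\section{The map $\Theta$}\label{sec:theta}

The chain $n$ in Proposition~\ref{prop:rep} is specified only up to a cycle. We now
show that Lemma~\ref{lem:infty} removes this freedom.

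Put $L=L_1^{\otimes g}=\bigoplus_{k=0}^{2g}L^k$, where $L^k$ has bidegree
$(k-g,g-k)$. Let $A_s(K)$ be the part of $\CFK(K)$ in Alexander grading $s$, and let
$v_K,h_K:A_s(K)\to\F[u]$ be the usual maps. On homology, $v_K$ has image
$u^{V_s(K)}\F[u]$, and $h_K=u^sv_K$. Also $V_{-s}(K)=V_s(K)+s$.

\begin{lem}\label{lem:kunneth}
There are identifications
\[
A\simeq\bigoplus_kA_{g-k}(K)\otimes L^k,\qquad B=\F[u]\otimes L,
\]
under which $v\simeq v_K\otimes1$ and $h\simeq h_K\otimes\star$. Here $\star$ is an
automorphism of $L$ with $\star L^k=L^{2g-k}$.
\end{lem}

\begin{proof}
The K\"unneth equivalence \cite[Theorem 7.1]{OS04b} matches curves with the same
domains, so it respects weights. It gives
$\ul C\simeq\CFK(K)\otimes\ul{\CFK}(\cB_1)^{\otimes g}$. The complex $\ul B$ is
likewise a tensor product of $g$ Koszul complexes. By Lemma~\ref{lem:koszul}, the
equivalences defining $v$ and $h$ are homotopic to tensor products of the
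corresponding equivalences for the factors.

Now reduce modulo $I$. For each factor $\cB_1$, use the first equivalence to identify
its Koszul complex with $\F[u]\otimes L_1$. By \eqref{eq:h}, the second equivalence
differs from the first by the conjugation map of $\cB_1$. That map exchanges the two
gradings, so it preserves $L_1$, which is the part of total degree zero. It
exchanges $x_-$ with $x_+$ and preserves $\langle x_1,x_2\rangle$. Let $\star$ be its
$g$-th tensor power.
\end{proof}

On homology we therefore have $h=\sigma v$, where $\sigma$ is the degree-preserving
automorphism of $u^{-1}B$ given by
\[
\sigma(u^jl)=u^{j+g-k}\,{\star}l\qquad(l\in L^k).
\]
It is the reduction of the equivalence $hv^{-1}$ of $u^{-1}\ul B$.

The parts of $B$ and of $u^{-1}B$ in degree $1-g$ coincide, and are equal to
\begin{equation}\label{eq:sum}
B_{1-g}=\bigoplus_{k\text{ odd}}u^{(k-1)/2}L^k=M\oplus N.
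\end{equation}
Here $M$ is the sum of the terms with $V_{g-k}(K)\le\frac12(k-1)$, and $N$ is the sum
of the others. Let $\pi_M$ and $\pi_N$ be the projections. By
Lemma~\ref{lem:kunneth},
\begin{equation}\label{eq:M}
v\bigl(H_{1-g}(A)\bigr)=M.
\end{equation}
Since $V_{k-g}(K)=V_{g-k}(K)+g-k$, the term for $k$ lies in $M$ exactly when the term
for $2g-k$ does. So $\sigma$ preserves both $M$ and $N$. Taking $s=g-k$ for $k\le g$,
we also see that $N\ne0$ if and only if $K$ is $g$-extremal.

\begin{lem}\label{lem:torsion}
The map $i$ is injective on $N$. If $\beta\in B_{1-g}$ and $i(\beta)$ is
$u$-torsion, then $\beta\in(1+\sigma)B_{1-g}$ and $i(\beta)=i(\pi_N\beta)$.
\end{lem}

\begin{proof}
By \eqref{eq:les} and \eqref{eq:M}, the kernel of $i$ on $B_{1-g}$ is
$(1+\sigma)M$. This is contained in $M$, which proves the first claim.

If $u^mi(\beta)=0$, then $u^m\beta$ is in the image of $v+h=(1+\sigma)v$. Dividing by
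$u^m$ gives $\beta=(1+\sigma)\beta'$ with $\beta'\in B_{1-g}$. Since $\sigma$
preserves $M$ and $N$, we get $\pi_M\beta=(1+\sigma)\pi_M\beta'$. This lies in the
kernel of $i$.
\end{proof}

\begin{lem}\label{lem:components}
If $0\ne y\in\F^{2g}$, then $\theta_y$ has a nonzero component in every term of
\eqref{eq:sum}.
\end{lem}

\begin{proof}
First take $g=1$. The equivalence $hv^{-1}$ fixes the unique nonzero class in
$H_{-1}(u^{-1}\ul B)$, so $\sigma$ fixes $\theta_\emptyset$. It exchanges $x_-$ and
$ux_+$, which span $B_{-1}$. Hence $\theta_\emptyset=x_-+ux_+$. For degree reasons,
$\theta_1$ and $\theta_2$ form a basis of $\langle x_1,x_2\rangle$.

For general $g$, write $y=(y^1,\dots,y^g)$ with $y^j\in\F^2$. Then
\[
\theta_y=\sum_{j=1}^g
(x_-+ux_+)^{\otimes(j-1)}\otimes\theta_{y^j}\otimes(x_-+ux_+)^{\otimes(g-j)}.
\]
Choose $j$ with $y^j\ne0$, and let $0\le m\le g-1$. The $j$-th summand has a nonzero
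component in $u^mL^{2m+1}$. It cannot cancel against the other summands, because only
this one has its $j$-th factor in $\langle x_1,x_2\rangle$.
\end{proof}

Identify $H^1(\overline\Sigma;\F)$ with $\F^{2g}$ by evaluating on the $\gamma_i$, and
define
\[
\Theta(y)=i(\pi_N\theta_y).
\]
By Lemmas~\ref{lem:torsion} and~\ref{lem:components}, this map is injective if $K$ is
$g$-extremal and zero otherwise.

\begin{cor}\label{cor:formula}
Let $a$ be a cycle representing $t(f)$. Consider the classes
\[
\bigl[(a,\ v(n)+\theta_{\kappa(f)})\bigr],\qquad\text{where }\partial n=a+\iota a.
\]
Exactly one of them maps to $c^\infty$, and it is $c(f)$.
\end{cor}

\begin{proof}
The class $c(f)$ is of this form by Proposition~\ref{prop:rep}, and it maps to
$c^\infty$. Two such classes differ by $i(\beta)$ with $\beta\in M$, by
\eqref{eq:M}. If both map to $c^\infty$, then $i(\beta)$ is $u$-torsion, so it
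vanishes by Lemma~\ref{lem:torsion}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ and $f'$ have the same knot Floer maps, and put $y=q_f+q_{f'}$. By
Proposition~\ref{prop:t}, one cycle $a$ represents both $t(f)$ and $t(f')$. Let $n$
and $n'$ be the chains given by Proposition~\ref{prop:rep}. By \eqref{eq:kappa},
\begin{equation}\label{eq:diff}
c(f)+c(f')=i(\beta),\qquad\beta=v(n+n')+\theta_y.
\end{equation}
The chain $n+n'$ is a cycle, so $v(n+n')\in M$. By Lemma~\ref{lem:infty}, the class
$i(\beta)$ is $u$-torsion. Lemma~\ref{lem:torsion} now gives
\[
c(f)+c(f')=i(\pi_N\beta)=i(\pi_N\theta_y)=\Theta(y).
\]

If $g=0$, then $y=0$. Suppose that $g=1$. By the description of endomorphisms in
Lemma~\ref{lem:koszul}, the equivalence $hv^{-1}$ is homotopic to the identity plus
an element of $u^{-1}\operatorname{Ext}^2_R(\F,\F)$. Such an element acts by zero on
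$B_0=\Lambda^1$. So $\sigma$ is the identity on $B_0$, and Lemma~\ref{lem:torsion}
gives $\beta=0$. Thus $c(f)=c(f')$ whenever $g\le1$.

Now let $g\ne1$, and assume only that the knot Floer maps agree modulo $u$. A hat
denotes reduction modulo $u$. By Proposition~\ref{prop:t}, we may choose cycles
representing $t(f)$ and $t(f')$ that agree modulo $u$. Then \eqref{eq:diff} holds
modulo $u$, and $n+n'$ is a cycle of $\widehat A$. Put
$\widehat\Theta(y)=\hat\imath(\theta_y)$.

If $g=0$, then $\widehat B_{1-g}=0$ and there is nothing more to prove. If $g\ge2$,
then $\widehat B_{1-g}=L^1$, with basis $\theta_1,\dots,\theta_{2g}$. Apply
Lemma~\ref{lem:kunneth} in degree $1-g$. The map $\hat v$ is supported on the summand
$k=1$ of $H_{1-g}(\widehat A)$. By the definition of $\nu$, its image is $L^1$ if
$\nu(K)\le g-1$, and zero otherwise. The map $\hat h=\hat v\iota$ has the same image,
and it is supported on the summand $k=2g-1$. These two summands are distinct, so
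$\hat v+\hat h$ has the same image as $\hat v$. This image is the kernel of
$\hat\imath$ on $L^1$, and it contains $\hat v(n+n')$. Hence
\[
\hat c(f)+\hat c(f')=\widehat\Theta(y),
\]
and $\widehat\Theta$ is injective if $\nu(K)\ge g$ and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Under each of the three hypotheses, Theorem~\ref{thm:main} gives $c(f)=c(f')$. Now
apply Lemma~\ref{lem:factor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $K=K_1$. Large surgeries on $K$ are L-spaces, so $H_*(A_s(K))\cong\F[u]$ for
every $s$. By Lemma~\ref{lem:kunneth}, $v$ is then injective on $H_*(A)$. By
\eqref{eq:vt}, $v(t(f))=\theta_\emptyset$ for every $f$. So $t(f)$ does not depend on
$f$, and by Proposition~\ref{prop:t} neither do the knot Floer maps.

We have $\nu(K)=g$ and $V_{g-1}(K)=1$, so both $\Theta$ and $\widehat\Theta$ are
injective. The stated equivalences follow from Theorem~\ref{thm:main}.

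Finally, let $f$ parametrize the punctured, pushed-in fiber surface. Since $g\ge2$,
there are two disjoint curves on $\Sigma$ whose classes in
$H_1(\overline\Sigma;\F)$ are independent. The form $q_f$ is additive on their span.
So there is a simple closed curve $\ell$, nonzero in $H_1(\overline\Sigma;\F)$, with
$q_f(\ell)=0$. Let $f'$ be obtained by precomposing $f$ with the Dehn twist along
$\ell$. It is again a framed cobordism, and
\[
q_{f'}(x)=q_f\bigl(x+(x\cdot\ell)\ell\bigr)=q_f(x)+x\cdot\ell.
\]
Hence $q_{f'}\ne q_f$.
\end{proof}

\end{document}
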